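\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\RJ}{\mathcal{RJ}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ol}{\overline}
\newcommand{\lam}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
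\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Presentations for ramified Jones and partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An element of the ramified Jones monoid $\RJ_n$ is a Temperley--Lieb diagram whose strings have been tied together into classes. Arcis and Juyumaya record the search for a presentation of $\RJ_n$ as an open problem. We solve this problem, using generators that slide a tied arc past a string, and relations between words of length at most four. We also present the ramified partition monoids of every depth. As consequences we obtain presentations for the corresponding algebras with invertible parameters, and show that the smallest generating sets of $\RJ_n$ have $\binom{n+1}2$ elements.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Many diagram algebras have a refinement in which the blocks of each diagram are themselves grouped into classes. Martin and Elgamal introduced this construction for partition algebras, under the name of \emph{ramification} \cite{ME}. It has since found two quite different uses. In representation theory, ramified partition algebras give access to plethysm coefficients \cite{BPW}. In knot theory the extra grouping is drawn with \emph{ties} between strings, and it underlies tied links and the algebra of braids and ties \cite{AJ,Banjo}. The algebras of the second setting are usually defined by deforming a monoid presentation. Aicardi, Arcis and Juyumaya therefore attached a \emph{ramified monoid} to every submonoid of the partition monoid $\P_n$, and began to look for presentations \cite{AAJ1}.

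Our main subject is the ramified monoid $\RJ_n$ of the Jones (or Temperley--Lieb) monoid $\J_n$. Presentations for the ramified monoids of the symmetric group, the Brauer monoid and the symmetric inverse monoid can be found in \cite{AAJ1,AAJ2}. In these cases permutations are available to move tied blocks around. The same papers treat some planar monoids in which the ties are restricted. The monoid $\RJ_n$ has unrestricted ties but no non-trivial permutations, and finding a presentation for it is stated as an open problem in \cite[Remark 2.2]{ArJ}.

We give such a presentation for every $n$. Its proof depends on a result that also presents the monoid $\P_n^{(d)}$ of chains of $d$ partitions, which is the basis of the Martin--Elgamal algebra for a totally ordered index set of size $d$. For $d=1$ this is $\P_n$, where presentations are due to Halverson and Ram \cite{HR} and East \cite{East2011}. We know of no earlier presentation for $d\geq2$.

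The method comes from the work of Carroll, East and Fresacher on full-domain partition monoids \cite{CEF}, which builds on the \emph{action pairs} of \cite{CDEGZ}. They factorise a monoid so that one factor is the semilattice $\E_n$ of equivalence relations and the other acts on it. In their planar monoid the obvious factors admit no such action. They overcome this by changing a factor, using doubly indexed generators and one standard word for each possible cokernel, and then simulating these generators with local ones. The same obstruction occurs in $\RJ_n$: the ties form a copy of $\E_n$, on which $\J_n$ does not act. We replace the untied diagrams by \emph{balanced} ones, which do act, and follow the same plan. The device of collecting all arcs at one side of a diagram is taken from East's treatment of $\J_n$ in \cite{East2021}.

Section \ref{sect:prelim} fixes notation, and Section \ref{sect:main} states the two presentations, Theorems \ref{thm:RJ} and \ref{thm:RP}. Section \ref{sect:AP} recalls action pairs and introduces balanced diagrams. Section \ref{sect:RP} proves Theorem \ref{thm:RP} in a stronger form, which Section \ref{sect:RJ} uses to prove Theorem \ref{thm:RJ}. Section \ref{sect:further} deduces the presentations for the algebras (Corollary \ref{cor:alg}) and finds the least number of generators of $\RJ_n$ (Proposition \ref{prop:rank}).

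\section{Preliminaries}\label{sect:prelim}

\subsection{Monoids and presentations}

Maps are written to the right of their arguments. The free monoid on a set $X$ is $X^*$, and its empty word is $\iota$. A monoid $M$ has \emph{presentation $\pres XR$ via $\phi$} if $\phi:X^*\to M$ is a surjective morphism whose kernel is the congruence $R^\sharp$ generated by $R$.

\subsection{Partition and Jones monoids}\label{subsect:P}

Let $\bn=\{1,\ldots,n\}$ and $\bn'=\{1',\ldots,n'\}$, drawn as an upper and a lower row. The elements of $\P_n$ are the set partitions of $\bn\cup\bn'$. To form $ab$, identify the lower row of $a$ with the upper row of $b$, and record which points of the two outer rows are connected. We write $\Phi(a,b)$ for the number of connected components that lie wholly in the middle row.

A block meeting both rows is a \emph{transversal}. The equivalences on $\bn$ induced by the upper and lower rows of $a$ are $\ker(a)$ and $\coker(a)$. Note that $\ker(a)\subseteq\ker(ab)$, and that a block of $a$ contained in $\bn$ is also a block of $ab$.

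A permutation $\pi\in\S_n$ is identified with the partition whose blocks are the sets $\{i,(i\pi)'\}$. For an equivalence $\varepsilon$ on $\bn$, let $\id_\varepsilon$ have a block $A\cup A'$ for each $\varepsilon$-class $A$. These partitions form a submonoid $\E_n$, isomorphic to the join semilattice of equivalences. Let $\epsilon_{ij}=\epsilon_{ji}\in\E_n$ be obtained from the identity by merging $\{i,i'\}$ with $\{j,j'\}$, and let $\kappa_i$ be obtained from the identity by splitting $\{i,i'\}$ into singletons. We have
\begin{equation}\label{eq:basic}
\epsilon_{ij}\pi=\pi\epsilon_{i\pi,j\pi},\qquad
\kappa_i\pi=\pi\kappa_{i\pi},\qquad
\kappa_i\epsilon_{ij}\kappa_i=\kappa_i,\qquad
\epsilon_{ij}\kappa_i\epsilon_{ij}=\epsilon_{ij}.
\end{equation}
Apart from the Coxeter presentation of $\S_n$, the only presentation we quote is the following.

\begin{thm}[{FitzGerald \cite[Theorem 2]{Fitz}}]\label{thm:E}
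The monoid $\E_n$ is presented, via $e_{ij}\mapsto\epsilon_{ij}$, by generators $e_{ij}=e_{ji}$ $(1\leq i<j\leq n)$ and relations
\[
e_{ij}^2=e_{ij},\qquad e_{ij}e_{pq}=e_{pq}e_{ij},\qquad e_{ij}e_{jp}=e_{jp}e_{pi}.
\]
\end{thm}

The \emph{Jones monoid} $\J_n$ consists of the partitions whose blocks all have size two and can be drawn between the rows without crossings. Its blocks are called \emph{strings}, and a string within one row is an upper or lower \emph{arc}. The two rows contain equally many arcs. An element of $\J_n$ is determined by the right endpoints of its arcs. Indeed, reading a row from the left, each right endpoint must be joined to the nearest unused point before it, and the points left over in the two rows must be joined in order.

For $1\leq i,j<n$, the \emph{hook} $h_{ij}\in\J_n$ is the element whose only arcs are $\{i,i+1\}$ and $\{j',(j+1)'\}$. Let $\pi_{ij}\in\S_n$ map $i\mapsto j$ and $i+1\mapsto j+1$, and preserve the order of the remaining points. Then $h_{ij}h_{jp}=h_{ip}$ and $\pi_{ij}\pi_{jp}=\pi_{ip}$.

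\subsection{Ramified monoids}

Write $a\preceq b$ if every block of $a$ lies in a block of $b$. This order is compatible with multiplication. So for each $d\geq1$ we have the \emph{ramified partition monoid of depth $d$},
\[
\P_n^{(d)}=\{(b_d,\ldots,b_1): b_\nu\in\P_n,\ b_d\preceq\cdots\preceq b_1\},
\]
with coordinatewise product. We call $b_\nu$ the \emph{$\nu$th level} of $b=(b_d,\ldots,b_1)$. The \emph{ramified Jones monoid} is the submonoid
\[
\RJ_n=\{(a,b): a\in\J_n,\ b\in\P_n,\ a\preceq b\}
\]
of $\P_n^{(2)}$. Two strings of $a$ are \emph{tied} if they lie in one block of $b$. Every $a\in\J_n$ has $n$ strings, so the number of elements of $\RJ_n$ with first coordinate $a$ is the $n$th Bell number, whatever $a$ is.

\section{Statement of the main results}\label{sect:main}

In statements about $\RJ_n$ we assume that $n\geq2$. Tying together the two arcs of $h_{ij}$ gives the \emph{tied hook}
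\[
\ol f_{ij}=(h_{ij},\ \epsilon_{i,i+1}\pi_{ij})\in\RJ_n.
\]
Consider the alphabet
\[
X=\{e_{ij}=e_{ji}:1\leq i<j\leq n\}\cup\{t_i,f_i:1\leq i\leq n-1\}\cup\{r_i,l_i:1\leq i\leq n-2\}
\]
and the morphism $\phi:X^*\to\RJ_n:w\mapsto\ol w$ given by
\[
\ol e_{ij}=(1,\epsilon_{ij}),\qquad \ol t_i=(h_{ii},h_{ii}),\qquad
\ol f_i=\ol f_{ii},\qquad \ol r_i=\ol f_{i,i+1},\qquad \ol l_i=\ol f_{i+1,i}.
\]
These elements are pictured in Figure \ref{fig:gens}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65]
\draw (0,0)--(0,2) (2,0)--(2,2);
\draw[dashed] (0,1)--(2,1);
\draw (4,2) arc(180:360:.5) (4,0) arc(180:0:.5);
\draw (7,2) arc(180:360:.5) (7,0) arc(180:0:.5);
\draw[dashed] (7.5,1.5)--(7.5,.5);
\draw (10,2) arc(180:360:.5) (11,0) arc(180:0:.5) (12,2)--(10,0);
\draw[dashed] (10.5,1.5)--(11.5,.5);
\draw (15,2) arc(180:360:.5) (14,0) arc(180:0:.5) (14,2)--(16,0);
\draw[dashed] (15.5,1.5)--(14.5,.5);
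\foreach \x in {0,2,4,5,7,8,10,11,12,14,15,16}
 {\fill (\x,0) circle(.09); \fill (\x,2) circle(.09);}
\foreach \x in {0,4,7,10,14} {\node at (\x,2.45) {\scriptsize $i$};}
\node at (2,2.45) {\scriptsize $j$};
\node at (1,-.8) {$\ol e_{ij}$};
\node at (4.5,-.8) {$\ol t_i$};
\node at (7.5,-.8) {$\ol f_i$};
\node at (11,-.8) {$\ol r_i$};
\node at (15,-.8) {$\ol l_i$};
\end{tikzpicture}
\caption{The generators of $\RJ_n$. Ties are dashed, and omitted strings are vertical and untied.}
\label{fig:gens}
\end{figure}

The \emph{support} of $t_i$ or $f_i$ is $\{i,i+1\}$, and that of $r_i$ or $l_i$ is $\{i,i+1,i+2\}$. The \emph{mirror image} $w^\circ$ of a word $w$ is obtained by reversing it and interchanging $r_i$ with $l_i$ for each $i$. Write $\rho_i=\pi_{i,i+1}$ for the cycle $i\mapsto i+1\mapsto i+2\mapsto i$. Let $R$ consist of the following relations and their mirror images, for all subscripts for which the letters exist:
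\begin{gather}
e_{ij}^2=e_{ij},\qquad e_{ij}e_{pq}=e_{pq}e_{ij},\qquad e_{ij}e_{jp}=e_{jp}e_{pi},\tag{R1}\label{R1}\\
f_i^2=f_i,\qquad f_ir_i=r_i,\qquad r_il_i=f_i,\qquad l_ir_i=f_{i+1},\tag{R2}\label{R2}\\
e_{i,i+1}f_i=f_i,\qquad e_{pq}f_i=f_ie_{pq},\qquad e_{pq}r_i=r_ie_{p\rho_i,q\rho_i},\tag{R3}\label{R3}\\
f_if_{i+1}=e_{i,i+2}r_i,\tag{R4}\label{R4}\\
r_ir_{i+1}r_ir_{i+1}=f_if_{i+2},\tag{R5}\label{R5}\\
r_ir_{i+1}r_{i+2}r_i=r_{i+2}r_ir_{i+1}r_{i+2},\tag{R6}\label{R6}\\
t_i^2=t_i,\qquad t_if_i=t_i,\qquad t_ir_i=r_it_{i+1},\tag{R7}\label{R7}\\
t_ie_{pq}=e_{pq}t_i,\quad t_ie_{ip}t_i=t_i,\quad e_{ip}t_ie_{ip}=e_{ip}f_i
\quad\text{if }p,q\notin\{i,i+1\},\tag{R8}\label{R8}\\
x_iy_j=y_jx_i\quad\text{if $x,y\in\{t,f,r,l\}$ and $x_i,y_j$ have disjoint supports}.\tag{R9}\label{R9}
\end{gather}

\begin{thm}\label{thm:RJ}
The ramified Jones monoid $\RJ_n$ has presentation $\pres XR$ via $\phi$.
\end{thm}

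For the ramified partition monoids, let $Y$ consist of the letters
\[
\si_i\ \ (1\leq i<n),\qquad
e_{ij}(\lam)=e_{ji}(\lam)\ \ (1\leq i<j\leq n,\ 1\leq\lam\leq d),\qquad
c_i(\lam)\ \ (i\in\bn,\ 0\leq\lam<d).
\]
We interpret $e_{ij}(0)$ and $c_i(d)$ as the empty word. Define $\psi:Y^*\to\P_n^{(d)}:w\mapsto\ol w$ as follows. Every level of $\ol\si_i$ is the transposition $(i,i+1)$, and the $\nu$th levels of the other generators are
\[
\ol e_{ij}(\lam)_\nu=\begin{cases}\epsilon_{ij}&\text{if }\nu\leq\lam,\\1&\text{if }\nu>\lam,\end{cases}
\qquad\qquad
\ol c_i(\lam)_\nu=\begin{cases}1&\text{if }\nu\leq\lam,\\\kappa_i&\text{if }\nu>\lam.\end{cases}
\]
Thus $\lam$ counts the levels at which a horizontal or vertical connection is present. Let $Q$ consist of the following relations, where $0\leq\lam,\mu\leq d$ and $\si_p$ acts on subscripts as $(p,p+1)$:
\begin{gather}
\si_i^2=\iota,\qquad \si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1},\qquad
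\si_i\si_j=\si_j\si_i\ \text{ if }|i-j|>1,\tag{Q1}\label{Q1}\\
\begin{gathered}
e_{ij}(\lam)e_{ij}(\mu)=e_{ij}(\max(\lam,\mu)),\qquad
e_{ij}(\lam)e_{pq}(\mu)=e_{pq}(\mu)e_{ij}(\lam),\\
e_{ij}(\lam)e_{jp}(\lam)=e_{jp}(\lam)e_{pi}(\lam),
\end{gathered}\tag{Q2}\label{Q2}\\
c_i(\lam)c_i(\mu)=c_i(\min(\lam,\mu)),\qquad c_i(\lam)c_j(\mu)=c_j(\mu)c_i(\lam),\tag{Q3}\label{Q3}\\
e_{ij}(\lam)\si_p=\si_pe_{i\si_p,j\si_p}(\lam),\qquad c_i(\lam)\si_p=\si_pc_{i\si_p}(\lam),\tag{Q4}\label{Q4}\\
\si_ie_{i,i+1}(d)=e_{i,i+1}(d),\tag{Q5}\label{Q5}\\
c_p(\lam)e_{ij}(\mu)=e_{ij}(\mu)c_p(\lam)\quad\text{if $p\notin\{i,j\}$ or $\mu\leq\lam$},\tag{Q6}\label{Q6}\\
c_i(\lam)e_{ij}(\mu)c_i(\lam)=c_i(\lam)e_{ij}(\lam)\quad\text{if }\lam<\mu,\tag{Q7}\label{Q7}\\
e_{ij}(\mu)c_i(\lam)e_{ij}(\mu)=e_{ij}(\mu)c_i(\mu)\quad\text{if }\lam<\mu.\tag{Q8}\label{Q8}
\end{gather}

\begin{thm}\label{thm:RP}
For all $n,d\geq1$, the ramified partition monoid $\P_n^{(d)}$ has presentation $\pres YQ$ via $\psi$.
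\end{thm}

\begin{rem}
For $n\geq3$ the elements $\ol e_{ij}$, $\ol t_i$ and $\ol f_i$ do not generate $\RJ_n$. The second coordinate of a product of these either has at most $n-2$ transversals or belongs to $\E_n$, and neither is true for $\ol r_1$. We make no claim that $R$ or $Q$ is irredundant.
\end{rem}

\section{Action pairs}\label{sect:AP}

Following \cite{CDEGZ,CEF}, submonoids $U$ and $S$ of a monoid form a \emph{strong action pair} if
\[
\textup{(A1)}\quad Us\subseteq sU\qquad\text{and}\qquad
\textup{(A2)}\quad su=tv\ \Rightarrow\ u=v,
\]
for all $s,t\in S$ and $u,v\in U$. Then $SU$ is a submonoid, and the ambiguity in its factorisations is measured by the left congruences $\theta_u=\{(s,t):su=tu\}$ on $S$. A presentation for $SU$ is built from presentations for the factors, relations describing the action, and relations generating the $\theta_u$. For $d=1$ and the pair $(\E_n,\S_n)$, these roles are played by \eqref{Q1}--\eqref{Q2}, the first part of \eqref{Q4}, and \eqref{Q5}. Our decompositions have more than two factors, so we will carry out these steps directly.

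In $\RJ_n$ we identify $\E_n$ with $\{(1,u):u\in\E_n\}$. The untied diagrams $(a,a)$ form a copy of $\J_n$, but (A1) fails for this pair when $n\geq3$. For example, $\ol e_{13}\ol t_1\notin\ol t_1\E_n$, since the upper arc of an element of $\ol t_1\E_n$ is tied to no other string. To find a replacement, call $(a,b)\in\RJ_n$ \emph{balanced} if $b\in\E_n\S_n$.

\begin{lemma}\label{lem:bal}
The balanced elements form a proper submonoid $\B_n$ of $\RJ_n$ containing $\E_n$ and all tied hooks. Moreover, $\E_nx=x\E_n$ for all $x\in\B_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\S_n$ normalises $\E_n$, so $\E_n\S_n$ is a submonoid of $\P_n$. It does not contain $h_{11}$, so $\ol t_1\notin\B_n$. If $x=(a,v\pi)$ with $v\in\E_n$ and $\pi\in\S_n$, then $(1,u)x=x(1,\pi^{-1}u\pi)$ for all $u\in\E_n$.
\end{proof}

In Section \ref{sect:RJ} this action will carry every tie through the outer factors of a word and into a middle factor. The middle factor behaves like a partition in which some vertical lines can be neither cut nor moved, so we allow for such lines in the next section.

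\section{\texorpdfstring{Presentation for $\P_n^{(d)}$}{Presentation for the ramified partition monoid}}\label{sect:RP}

Fix $n,d\geq1$ and $0\leq k\leq n$. Let $\P_{n,k}^{(d)}$ be the submonoid of those $b\in\P_n^{(d)}$ in which $i$ and $i'$ share a block of $b_d$ for every $i>k$. Obtain $Y_k$ from $Y$ by deleting the letters $\si_i$ with $i\geq k$ and $c_i(\lam)$ with $i>k$. Let $Q_k$ be the set of relations in $Q$ that involve only letters of $Y_k$. Theorem \ref{thm:RP} is the case $k=n$ of the following result.

\begin{thm}\label{thm:pinned}
The monoid $\P_{n,k}^{(d)}$ has presentation $\pres{Y_k}{Q_k}$ via the restriction of $\psi$.
\end{thm}

For $d=1$ and $k=n-1$ this is a rook partition monoid, for which presentations appear in \cite{East2019}. The factorisation below extends the familiar expression of a partition as a partial permutation between two elements of $\E_n$.

The relations are verified one level at a time, using \eqref{eq:basic}. If $\mu\leq\lam$ in \eqref{Q6}, then at each level one of the two letters becomes $1$. At level $\nu$, relations \eqref{Q7} and \eqref{Q8} become the last two identities of \eqref{eq:basic} if $\lam<\nu\leq\mu$. Their sides all equal $\epsilon_{ij}$ if $\nu\leq\lam$, and $\kappa_i$ if $\nu>\mu$. The other relations are immediate. So $\psi$ induces a morphism
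\[
N=Y_k^*/Q_k^\sharp\to\P_{n,k}^{(d)}:w\mapsto\ol w.
\]
We calculate in $N$ for the rest of this section.

\subsection{A product decomposition}

Let $S$, $E$ and $C$ be the submonoids of $N$ generated by the letters $\si_i$, $e_{ij}(\lam)$ and $c_i(\lam)$, respectively. By \eqref{Q1} we may identify $S$ with the group of permutations of $\bn$ that fix every $i>k$. It normalises $E$ and $C$, by \eqref{Q4}. By \eqref{Q3}, each element of $C$ has the form
\[
c(\ga)=c_1(\ga_1)\cdots c_n(\ga_n),
\]
where $\ga\in\{0,\ldots,d\}^n$ and $\ga_i=d$ for $i>k$. We call such a tuple a \emph{weight}.

\begin{lemma}\label{lem:E}
The map $u\mapsto\ol u$ is a bijection from $E$ to the set of elements of $\P_n^{(d)}$ with all levels in $\E_n$.
\end{lemma}

\begin{proof}
An element of this set is the image of $\prod_{i<j}e_{ij}(\lam_{ij})$, where $\lam_{ij}$ is the number of levels at which $i$ and $j$ share a block. For injectivity, take a word for $u\in E$. By \eqref{Q2} we can replace each letter $e_{ij}(\mu)$ by $e_{ij}(1)\cdots e_{ij}(\mu)$ and sort the result. This gives $u=w_1\cdots w_d$, where $w_\lam$ is a word in the letters $e_{ij}(\lam)$ whose pairs of subscripts generate $\ker(\ol u_\lam)$. By \eqref{Q2} and Theorem \ref{thm:E}, this equivalence determines $w_\lam$ as an element of $N$.
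\end{proof}

For $u\in E$ and $i\neq j$, let $u[i,j]$ be the number of levels of $\ol u$ at which $i$ and $j$ share a block. By Lemma \ref{lem:E}, we have $ue_{ij}(\lam)=u$ precisely when $\lam\leq u[i,j]$. The next lemma plays the part of a generating set for the left congruences of Section \ref{sect:AP}.

\begin{lemma}\label{lem:swap}
Let $i,j\leq k$ be distinct, let $0\leq\lam\leq d$, and let $\tau\in S$ be the transposition $(i,j)$. Then the element $y_{ij}(\lam)=e_{ij}(\lam)c_i(\lam)c_j(\lam)$ satisfies $\tau y_{ij}(\lam)=y_{ij}(\lam)=y_{ij}(\lam)\tau$.
\end{lemma}

\begin{proof}
The three factors of $y_{ij}(\lam)$ commute, by \eqref{Q3} and \eqref{Q6}. Also, $\tau$ commutes with $e_{ij}(\lam)$ and with $x=c_i(\lam)c_j(\lam)$, so only the first equality needs proof. Conjugating \eqref{Q5} gives $\tau e_{ij}(d)=e_{ij}(d)$, which is the case $\lam=d$. For $\lam<d$, relations \eqref{Q3}, \eqref{Q6} and \eqref{Q7} give $y_{ij}(\lam)=xe_{ij}(d)x$. Hence $\tau y_{ij}(\lam)=x\tau e_{ij}(d)x=y_{ij}(\lam)$.
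\end{proof}

\begin{lemma}\label{lem:ECES}
We have $N=ECES$.
\end{lemma}

\begin{proof}
The set $W=ECES$ contains $1$, and is closed under multiplication on either side by $E$ and by $S$. We must show that it is closed under right multiplication by the generators of $C$. Since $S$ permutes these generators by conjugation, it is enough to show that $c(\ga)vc_i(\lam)\in W$ whenever $v\in E$ and $i\leq k$.

This is clear for $n=1$. Otherwise choose $j\neq i$ with $\mu=v[i,j]$ as large as possible. Lemma \ref{lem:E} gives $v=e_{ij}(\mu)v'$, where $v'$ is the product of the $e_{pq}(v[p,q])$ with $p,q\neq i$. As $v'$ commutes with $c_i(\lam)$, it remains to show that
\[
w=c(\ga)e_{ij}(\mu)c_i(\lam)\in W.
\]

\noindent\textbf{Case 1.} If $\mu\leq\lam$ or $\mu\leq\min(\ga_i,\ga_j)$, then \eqref{Q6} moves $e_{ij}(\mu)$ to one end of $w$. In the other cases we assume that $\lam<\mu$ and $\min(\ga_i,\ga_j)<\mu$.

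\medskip\noindent\textbf{Case 2.} Suppose $\ga_i\leq\ga_j$, and put $\nu=\max(\ga_i,\lam)<\mu$. By \eqref{Q3} and \eqref{Q7},
\[
w=c(\ga)\cdot c_i(\nu)e_{ij}(\mu)c_i(\nu)\cdot c_i(\lam)=c(\ga)e_{ij}(\nu)c_i(\lam).
\]
Since $\nu=\lam$ or $\nu=\min(\ga_i,\ga_j)$, Case 1 applies.

\medskip\noindent\textbf{Case 3.} Suppose $\ga_j<\ga_i$. Then $\ga_j<\mu\leq d$, so $j\leq k$. With $\tau=(i,j)$, Lemma \ref{lem:swap} gives
\[
w=c(\ga)y_{ij}(\mu)c_i(\lam)=c(\ga)\tau y_{ij}(\mu)c_i(\lam)=\tau\cdot c(\beta)e_{ij}(\mu)c_i(\lam),
\]
where $\beta_i=\ga_j$, $\beta_j=\min(\ga_i,\mu)$, and $\beta$ agrees with $\ga$ elsewhere. Since $\beta_i<\beta_j\leq\mu$, Case 2 applies.
\end{proof}

\subsection{Normal forms}

Let $b\in\P_{n,k}^{(d)}$. Write $D(b)$ and $D'(b)$ for the elements of $E$ whose images have levels $\id_{\ker(b_\lam)}$ and $\id_{\coker(b_\lam)}$, respectively.

A \emph{leaf} of $b$ is a pair $(\lam,B)$, where $B$ is a transversal of $b_\lam$ that contains no point $i>k$ and, if $\lam<d$, no transversal of $b_{\lam+1}$. Such a block contains no $i'$ with $i>k$ either. Since the levels of $b$ form a chain, distinct leaves have disjoint blocks.

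For a weight $\ga$ and $\si\in S$, the \emph{edges} of $(\ga,\si)$ are the sets $\{i,(i\si)'\}$ with $i\leq k$ and $\ga_i>0$, and such an edge has \emph{strength} $\ga_i$. We call $(\ga,\si)$ a \emph{skeleton} of $b$ if its edges correspond bijectively to the leaves of $b$, in such a way that the edge for $(\lam,B)$ lies in $B$ and has strength $\lam$.

\begin{lemma}\label{lem:skel}
Every $b\in\P_{n,k}^{(d)}$ has a skeleton $(\ga,\si)$. The element $D(b)c(\ga)\si D'(b)$ of $N$ maps to $b$, and does not depend on the choice of skeleton.
\end{lemma}

\begin{proof}
To obtain a skeleton, choose an upper and a lower point in each leaf, and extend the resulting partial bijection to an element of $S$.

At level $\lam$, the image of the stated element is formed from the upper $\ker(b_\lam)$-classes and the lower $\coker(b_\lam)$-classes by joining $i$ to $(i\si)'$ whenever $\ga_i\geq\lam$. Each of these joins lies within a block of $b_\lam$. Every transversal of $b_\lam$ receives one, since it contains either a point $i>k$ or the block of a leaf $(\mu,B)$ with $\mu\geq\lam$. So the image is $b$.

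Now let $\{i,(i\si)'\}$ be the edge for a leaf $(\lam,B)$, and let $j\neq i$ be another upper point of $B$. Then $j\leq k$, $\ga_i=\lam$, $\ga_j=0$ and $D(b)=D(b)e_{ij}(\lam)$. Put $\tau=(i,j)$, and obtain $\beta$ from $\ga$ by exchanging entries $i$ and $j$. By Lemma \ref{lem:swap},
\[
D(b)c(\ga)=D(b)y_{ij}(\lam)c(\ga)=D(b)y_{ij}(\lam)\tau c(\ga)
=D(b)y_{ij}(\lam)c(\beta)\tau=D(b)c(\beta)\tau.
\]
The skeleton $(\beta,\tau\si)$ therefore gives the same element. Its edges are those of $(\ga,\si)$, except that one upper end has moved from $i$ to $j$. Lower ends are moved by the same calculation, carried out next to $D'(b)$ after passing $\si$ to the left of $c(\ga)$.

It remains to compare skeletons $(\ga,\si)$ and $(\ga,\si')$ with the same edges. Here $\si'\si^{-1}$ is a product of transpositions $(i,j)$ with $\ga_i=\ga_j=0$. For each of these we have $c(\ga)=c(\ga)y_{ij}(0)$, so Lemma \ref{lem:swap} gives $c(\ga)\si'\si^{-1}=c(\ga)$.
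\end{proof}

\begin{lemma}\label{lem:nf}
If $w\in N$ and $b=\ol w$, then $w=D(b)c(\ga)\si D'(b)$ for some skeleton $(\ga,\si)$ of $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ECES} we can write $w=uc(\ga)v\si$ with $u,v\in E$ and $\si\in S$. Choose this expression with $\sum_i\ga_i$ minimal and, subject to that, with $\sum_{i<j}(u[i,j]+v[i,j])$ maximal.

If $\lam\leq\min(u[i,j],\ga_i,\ga_j)$, then $u=ue_{ij}(\lam)$, and $e_{ij}(\lam)$ commutes with $c(\ga)$. So $v$ could be replaced by $e_{ij}(\lam)v$, and maximality forces $v[i,j]\geq\lam$. The same holds with $u$ and $v$ interchanged. Hence, for each $\lam$, the kernels of $\ol u_\lam$ and $\ol v_\lam$ agree on $\{i:\ga_i\geq\lam\}$. In the product at level $\lam$, therefore, no two upper classes are merged, and no two lower classes are merged. It follows that
\[
u=D(b)\qquad\text{and}\qquad\si^{-1}v\si=D'(b).
\]
Moreover, a block of $b_\lam$ is a transversal precisely when it contains an upper point $i$ with $\ga_i\geq\lam$, and it then contains $(i\si)'$.

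We now check that $(\ga,\si)$ is a skeleton. Let $i\leq k$ with $\lam=\ga_i>0$, and let $B$ be the block of $b_\lam$ containing $i$. Suppose $B$ has another upper point $j$ with $\ga_j\geq\lam$. Then $e=e_{ij}(\lam)$ satisfies $uc(\ga)e=uc(\ga)$ and $ev=v$, so \eqref{Q8} gives
\[
uc(\ga)c_i(0)v=uc(\ga)\cdot ec_i(0)e\cdot v=uc(\ga)\cdot ec_i(\lam)\cdot v=uc(\ga)v.
\]
This replaces $\ga_i$ by $0$, contrary to minimality. So there is no such $j$. Consequently $(\lam,B)$ is a leaf, and different points $i$ give different leaves.

Conversely, a leaf $(\lam,B)$ contains an upper point $i$ with $\ga_i\geq\lam$. The two conditions defining a leaf force $i\leq k$ and $\ga_i=\lam$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinned}]
The morphism $N\to\P_{n,k}^{(d)}$ is surjective by Lemma \ref{lem:skel}. By Lemmas \ref{lem:skel} and \ref{lem:nf}, each element of $N$ is determined by its image.
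\end{proof}

\section{\texorpdfstring{Presentation for $\RJ_n$}{Presentation for the ramified Jones monoid}}\label{sect:RJ}

We first check that $\phi$ respects $R$. Interchanging the two rows is an anti-automorphism of $\RJ_n$ that sends $\ol w$ to $\ol{w^\circ}$, so mirror images need no separate treatment. In \eqref{R4}, both sides give $h_{i,i+1}$ with the three strings over $\{i,i+1,i+2\}$ tied together. In \eqref{R5}, both sides give $(h_{ii}h_{i+2,i+2},\,\epsilon_{i,i+1}\epsilon_{i+2,i+3})$, as $\pi_{i,i+2}^2=1$. In \eqref{R6}, numbering the five columns involved $1,\ldots,5$, both sides have $\{1,2\}$ tied to $\{4',5'\}$, $\{3,4\}$ tied to $\{2',3'\}$, and an untied string $\{5,1'\}$. The remaining relations are immediate from \eqref{eq:basic} and Figure \ref{fig:gens}.

Thus $\phi$ induces a morphism
\[
M=X^*/R^\sharp\to\RJ_n:w\mapsto\ol w,
\]
and we calculate in $M$ throughout this section. Since $R$ is closed under mirror images, $w\mapsto w^\circ$ is an anti-automorphism of $M$.

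\subsection{Tied hooks}

We simulate the tied hooks by the elements
\[
f_{ii}=f_i,\qquad f_{ij}=r_ir_{i+1}\cdots r_{j-1},\qquad f_{ji}=l_{j-1}\cdots l_{i+1}l_i\qquad(i<j).
\]
For all $i$ and $j$, the element $f_{ij}$ maps to $\ol f_{ij}$, we have $f_{ij}^\circ=f_{ji}$, and the letters of $f_{ij}$ have supports in the interval $[\min(i,j),\max(i,j)+1]$. The second identity below lifts the action of Lemma \ref{lem:bal} to $M$.

\begin{lemma}\label{lem:hooks}
For all possible subscripts,
\[
f_{ij}f_{jp}=f_{ip},\qquad e_{pq}f_{ij}=f_{ij}e_{p\pi_{ij},q\pi_{ij}},\qquad t_if_{ij}=f_{ij}t_j.
\]
\end{lemma}

\begin{proof}
By \eqref{R2} we have $r_if_{i+1}=r_il_ir_i=f_ir_i=r_i$, and the mirror image is $f_{i+1}l_i=l_if_i=l_i$. Together with \eqref{R2}, these give
\[
f_{ij}f_j=f_{ij},\qquad f_{ij}r_j=f_{i,j+1},\qquad f_{ij}l_{j-1}=f_{i,j-1},
\]
and the first identity follows. The other two follow one letter at a time from \eqref{R3}, \eqref{R7} and their mirror images.
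\end{proof}

For $1\leq i\leq n-3$, put $s_i=f_{i,i+2}^{\,3}$. This element exchanges two neighbouring tied arcs.

\begin{lemma}\label{lem:s}
With $g=f_{i,i+2}$, we have
\begin{enumerate}
\item\label{s1} $s_i=f_{i+2}g=gf_i=f_ig^\circ=g^\circ f_{i+2}=s_i^\circ$ and $s_i^2=f_if_{i+2}$,
\item\label{s2} $t_is_i=s_it_{i+2}$ and $t_{i+2}s_i=s_it_i$,
\item\label{s3} $s_ie_{i,i+2}=f_if_{i+2}e_{i+1,i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{s1}. Relations \eqref{R5} and \eqref{R9} say that $g^2=f_if_{i+2}=f_{i+2}f_i$, an idempotent. Since $f_ig=g=gf_{i+2}$, we get $s_i=f_{i+2}g=gf_i$ and $s_i^2=f_if_{i+2}$. Taking mirror images,
\[
s_i^\circ=g^\circ f_{i+2}=f_ig^\circ=f_if_{i+2}g^\circ=g\cdot gg^\circ=gf_i=s_i.
\]

\ref{s2}. We have $t_is_i=t_igf_i=gt_{i+2}f_i=s_it_{i+2}$. The other identity is the mirror image.

\ref{s3}. By Lemma \ref{lem:hooks}, $s_i$ commutes with $e_{i,i+2}$. Using \eqref{R4} and then its mirror image, along with \eqref{R2}, \eqref{R3} and \eqref{R9}, we obtain
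\begin{align*}
e_{i,i+2}s_i=f_{i+2}\cdot e_{i,i+2}r_i\cdot r_{i+1}
&=f_i\cdot f_{i+2}f_{i+1}\cdot r_{i+1}\\
&=f_il_{i+1}e_{i+1,i+3}r_{i+1}=f_if_{i+2}e_{i+1,i+2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:slide}
If $1\leq p\leq i,j\leq q-2$ and $q<n$, then
\[
f_{pq}f_{ij}=f_{i+2,j+2}f_{pq}\qquad\text{and}\qquad f_{ij}f_{qp}=f_{qp}f_{i+2,j+2}.
\]
\end{lemma}

\begin{proof}
The two families are mirror images, so we prove the first. Put $g=f_{pq}$. It suffices to show that $gf_i=f_{i+2}g$ for $p\leq i\leq q-2$, and that $gr_i=r_{i+2}g$ and $gl_i=l_{i+2}g$ for $p\leq i\leq q-3$.

For $f_i$, write $g=f_{pi}f_{i,i+2}f_{i+2,q}$. By \eqref{R9}, the last factor commutes with $f_i$ and the first with $f_{i+2}$. Lemma \ref{lem:s}\ref{s1} deals with the middle factor. For $r_i$, write $g=f_{pi}f_{i,i+3}f_{i+3,q}$ and argue in the same way, using \eqref{R6} for the middle factor. These two cases and \eqref{R2} then give
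\[
l_{i+2}g=l_{i+2}f_{i+2}g=l_{i+2}gr_il_i=l_{i+2}r_{i+2}gl_i=f_{i+3}gl_i=gf_{i+1}l_i=gl_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $1\leq p\leq i,j<n$.
\begin{enumerate}
\item\label{two1} If $i=j+1$, then $f_{pj}f_{ip}=f_pe_{p,j+2}$.
\item\label{two2} If $i\geq j+2$, then $f_{pj}f_{ip}=f_{i,p+2}\,s_p\,f_{p+2,j+2}$.
\item\label{two3} If $i\geq j\geq p+2$, then $f_{ip}f_{j,p+2}=f_{j-2,p}f_{i,p+2}\,s_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{two1}. By \eqref{R4} and Lemma \ref{lem:hooks},
\[
f_{pj}f_{j+1,p}=f_{pj}\cdot f_jf_{j+1}\cdot f_{j+1,p}=f_{pj}e_{j,j+2}f_{jp}=f_pe_{p,j+2}.
\]

\ref{two2}. By Lemmas \ref{lem:slide}, \ref{lem:hooks} and \ref{lem:s}\ref{s1}, in that order,
\[
f_{pj}f_{ip}=f_{ip}f_{p+2,j+2}=f_{i,p+2}\cdot f_{p+2,p}f_{p+2}\cdot f_{p+2,j+2}=f_{i,p+2}\,s_p\,f_{p+2,j+2}.
\]

\ref{two3}. We use the same three lemmas, and the fact that $f_p$ commutes with $f_{i,p+2}$:
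\[
f_{ip}f_{j,p+2}=f_{j-2,p}f_{ip}=f_{j-2,p}f_p\cdot f_{i,p+2}f_{p+2,p}=f_{j-2,p}f_{i,p+2}\,s_p.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{The monoids $M_k$}{The middle factors}}

For $0\leq k\leq n/2$ we define idempotents
\[
z_k=f_1f_3\cdots f_{2k-1}\in M\qquad\text{and}\qquad
\zeta_k=h_{11}h_{33}\cdots h_{2k-1,2k-1}\in\J_n,
\]
both equal to $1$ when $k=0$. By \eqref{R3}, \eqref{R7}, \eqref{R9} and Lemma \ref{lem:s}\ref{s1}, $z_k$ commutes with each of
\begin{equation}\label{eq:gens}
e_{ij}\ \ (1\leq i<j\leq n),\qquad t_1,t_3,\ldots,t_{2k-1},\qquad s_1,s_3,\ldots,s_{2k-3}.
\end{equation}
Let $M_k$ be the set of all $z_kw$, where $w$ is a possibly empty product of these elements. Then $M_k$ is a monoid with identity $z_k$, and $M_k^\circ=M_k$.

\begin{prop}\label{prop:Mk}
The map $w\mapsto\ol w$ is a bijection from $M_k$ to the set of elements of $\RJ_n$ with first coordinate $\zeta_k$.
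\end{prop}

\begin{proof}
We apply Theorem \ref{thm:pinned} to $P=\P^{(1)}_{n-k,k}$. Put $\hat\imath=2i-1$ for $i\leq k$, and $\hat\imath=i+k$ for $k<i\leq n-k$. Send the generators of $P$ into $M_k$ by
\[
\si_i\mapsto z_ks_{\hat\imath},\qquad e_{ij}(1)\mapsto z_ke_{\hat\imath\hat\jmath},\qquad c_i(0)\mapsto z_kt_{\hat\imath},
\]
and send the empty word to $z_k$. For odd $p<2k$ and $q\notin\{p,p+1\}$, relations \eqref{R3} and \eqref{R1} give
\begin{equation}\label{eq:ends}
z_ke_{p,p+1}=z_k\qquad\text{and}\qquad z_ke_{p+1,q}=z_ke_{pq}.
\end{equation}
So the chosen elements generate $M_k$. We check that they satisfy the relations of $P$.

The involution and commutation relations in \eqref{Q1} follow from Lemma \ref{lem:s}\ref{s1} and \eqref{R9}. For the braid relation, write $g_p=f_{p,p+2}$ for odd $p\leq2k-3$. By \eqref{R5} and \eqref{R9}, $g_p$ commutes with $z_k$ and $z_ks_p=z_kg_p$. Now Lemmas \ref{lem:hooks} and \ref{lem:slide} give
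\[
g_pg_{p+2}g_p=f_{p,p+4}f_{p,p+2}=f_{p+2,p+4}f_{p,p+4}=g_{p+2}g_pg_{p+2}.
\]

Relations \eqref{Q2} follow from \eqref{R1}, and \eqref{Q3} from \eqref{R7} and \eqref{R9}. The first part of \eqref{Q4} follows from Lemma \ref{lem:hooks}, since $\pi_{p,p+2}=(p,p+2)(p+1,p+3)$. The second part follows from Lemma \ref{lem:s}\ref{s2} and \eqref{R9}. Relation \eqref{Q5} follows from Lemma \ref{lem:s}\ref{s3} and \eqref{eq:ends}. Finally, when $d=1$ the non-trivial instances of \eqref{Q6}--\eqref{Q8} have $\lam=0$ and $\mu=1$. They follow on multiplying the three relations in \eqref{R8} by $z_k$.

We thus have a surjective morphism $\chi:P\to M_k$. For $b\in P$, define $b^\dagger\in\P_n$ by replacing each point $i\leq k$ with the two points $2i-1$ and $2i$, and each $i>k$ with $i+k$, in both rows. The map $b\mapsto(\zeta_k,b^\dagger)$ preserves products, and is a bijection from $P$ to the set in the statement. It agrees with $b\mapsto\ol{b\chi}$ on the identity and on the generators, and hence everywhere. Since $\chi$ is surjective, the result follows.
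\end{proof}

\subsection{A product decomposition}

For $0\leq k\leq n/2$ let
\[
U_k=\{f_{i,2k+1}:2k+1\leq i<n\}.
\]
This set is empty when $2k+2>n$, and so is any product of sets in which it then occurs. By \eqref{R9} and Lemma \ref{lem:hooks},
\begin{equation}\label{eq:zu}
z_ku=uz_{k+1}\qquad\text{and}\qquad u^\circ z_k=z_{k+1}u^\circ\qquad\text{for }u\in U_k.
\end{equation}

\begin{lemma}\label{lem:straight}
For $u,v\in U_k$ we have
\begin{enumerate}
\item\label{st1} $M_ku\subseteq uM_{k+1}$ and $u^\circ M_k\subseteq M_{k+1}u^\circ$,
\item\label{st2} $v^\circ z_ku\in M_{k+1}\cup U_{k+1}M_{k+2}U_{k+1}^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{st1}. The elements $t_p$ and $s_p$ in \eqref{eq:gens} commute with $u$, by \eqref{R9}. Each $e_{ij}$ passes through $u$ with a change of subscripts, by Lemma \ref{lem:hooks}. With \eqref{eq:zu} this gives the first inclusion, and the second is its mirror image.

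\ref{st2}. Put $p=2k+1$, $u=f_{ip}$ and $v=f_{jp}$. The set on the right is closed under mirror images, so we may assume that $i\geq j$. By \eqref{eq:zu}, we have $v^\circ z_ku=z_{k+1}f_{pj}f_{ip}$. This equals $z_{k+1}$ if $i=j$, and $z_{k+1}e_{p,j+2}$ if $i=j+1$, by Lemma \ref{lem:two}\ref{two1}. If $i\geq j+2$, then Lemma \ref{lem:two}\ref{two2} and \eqref{eq:zu} show that it equals $f_{i,p+2}\cdot z_{k+2}s_p\cdot f_{p+2,j+2}$.
\end{proof}

Call a tuple $\bi=(i_1,\ldots,i_k)$ \emph{admissible} if $2q-1\leq i_q<n$ for each $q$, and \emph{standard} if in addition $i_1<\cdots<i_k$. The empty tuple is allowed. For admissible $\bi$ we put
\[
w_\bi=f_{i_1,1}f_{i_2,3}\cdots f_{i_k,2k-1}\in U_0U_1\cdots U_{k-1}.
\]

\begin{prop}\label{prop:decomp}
Every element of $M$ has the form $w_\bi xw_\bj^\circ$, where $\bi$ and $\bj$ are standard tuples of the same length $k$, and $x\in M_k$.
\end{prop}

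\begin{proof}
Define sets $W_k=M_k\cup U_kW_{k+1}U_k^\circ$ by descending recursion, starting from $k=\lfloor n/2\rfloor$, where $W_k=M_k$. We claim that $W_k$ is a monoid with identity $z_k$. Assume this for $W_{k+1}$. Then $z_k$ acts as an identity on $W_k$ by \eqref{eq:zu}. By Lemma \ref{lem:straight}\ref{st1}, $W_k$ is closed under multiplication on either side by $M_k$. For $u_1,u_2,v_1,v_2\in U_k$ and $x_1,x_2\in W_{k+1}$ we have
\[
u_1x_1v_1^\circ\cdot u_2x_2v_2^\circ=u_1\cdot x_1(v_1^\circ z_ku_2)x_2\cdot v_2^\circ,
\]
and the bracketed factor lies in $W_{k+1}$ by Lemma \ref{lem:straight}\ref{st2}. This proves the claim.

The submonoid $W_0$ contains every generator of $M$, because
\[
e_{ij}\in M_0,\qquad f_{ij}=f_{i1}\cdot z_1\cdot f_{1j},\qquad t_i=f_{i1}\cdot z_1t_1\cdot f_{1i}.
\]
So $M=W_0$, which gives the required form with admissible tuples.

Suppose $\bi$ has $i_q\geq i_{q+1}$, and put $p=2q-1$. Replacing these two entries by $i_{q+1}-2$ and $i_q$, respectively, gives an admissible tuple $\bi'$ with smaller sum. By Lemma \ref{lem:two}\ref{two3} we have $w_\bi=w_{\bi'}s_p$, since $s_p$ commutes with all later factors. Also $s_pM_k\subseteq M_k$. Repeating this step makes $\bi$ standard, and its mirror image makes $\bj$ standard.
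\end{proof}

\begin{lemma}\label{lem:wi}
Let $\bi$ be a standard tuple of length $k$, and let $a_\bi$ be the first coordinate of $\ol w_\bi$.
\begin{enumerate}
\item\label{wi1} We have $w_\bi^\circ w_\bi=z_k$.
\item\label{wi2} The lower arcs of $a_\bi$ are those of $\zeta_k$, and the right endpoints of its upper arcs are $i_1+1,\ldots,i_k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{wi1}. The two central factors multiply to $f_{1,i_1}f_{i_1,1}=f_1$, which commutes with all the others. The next two give $f_3$, and so on.

\ref{wi2}. We use induction on $k$, proving also that $\{x,x'\}$ is a string of $a_\bi$ for $x>i_k+1$. The cases $k\leq1$ are clear. Multiplying on the right by $h_{i_{k+1},2k+1}$ adds the lower arc $\{(2k+1)',(2k+2)'\}$. It also joins the transversals ending at $i_{k+1}'$ and $(i_{k+1}+1)'$ into a new upper arc. The second of these transversals is vertical, as $i_{k+1}>i_k$, so the new arc has right endpoint $i_{k+1}+1$. Strings further to the right remain vertical.
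\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RJ}]
Let $w=w_\bi xw_\bj^\circ$ be as in Proposition \ref{prop:decomp}. By Lemma \ref{lem:wi}\ref{wi2}, the first coordinate of $\ol w$ has $k$ arcs in each row, with right endpoints $i_q+1$ above and $(j_q+1)'$ below. Hence $\ol w$ determines $k$, $\bi$ and $\bj$. By Lemma \ref{lem:wi}\ref{wi1} we have
\begin{equation}\label{eq:recover}
x=w_\bi^\circ\,w\,w_\bj,
\end{equation}
so $\ol w$ determines $\ol x$, and therefore $x$ by Proposition \ref{prop:Mk}. Thus $M\to\RJ_n$ is injective.

For surjectivity, let $a\in\J_n$ have $k$ arcs in each row. In either row, the $q$th smallest right endpoint is at least $2q$. Subtracting $1$ from the right endpoints therefore gives standard tuples $\bi$ and $\bj$. As noted in Section \ref{subsect:P}, these endpoints determine $a$. So the image of $w_\bi xw_\bj^\circ$ has first coordinate $a$ for every $x\in M_k$. By \eqref{eq:recover} and Proposition \ref{prop:Mk}, these images are distinct, and their number is the $n$th Bell number. They are therefore all the elements of $\RJ_n$ with first coordinate $a$.
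\end{proof}

\section{Algebras and generating sets}\label{sect:further}

Let $K$ be a commutative ring with identity, and let $\delta_1,\ldots,\delta_d\in K$. The \emph{ramified partition algebra} of \cite{ME} is the free $K$-module on $\P_n^{(d)}$ with the associative product
\[
b\star c=\Big(\prod_{\nu=1}^d\delta_\nu^{\Phi(b_\nu,c_\nu)}\Big)\,bc.
\]
For $d=2$ the span of $\RJ_n$ is a subalgebra, which we call the \emph{ramified Temperley--Lieb algebra}. In it, $\delta_2$ is the value of a loop in the first coordinate. We pass from monoids to algebras by rescaling relations, as is done for partition algebras in \cite{East2011}. The argument given here needs invertible parameters.

\begin{cor}\label{cor:alg}
Suppose each $\delta_\nu$ is a unit of $K$.
\begin{enumerate}
\item The ramified partition algebra is presented, as a unital $K$-algebra, by $Y$ and $Q$ with two changes. The right side of the first relation in \eqref{Q3} is multiplied by $\prod_{\nu>\max(\lam,\mu)}\delta_\nu$, and that of \eqref{Q7} by $\prod_{\nu>\mu}\delta_\nu$.
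\item The ramified Temperley--Lieb algebra is presented by $X$ and $R$ with the following changes, and the same changes in the mirror images. Each right side in \eqref{R2} is multiplied by $\delta_2$, and four further relations become
\[
r_ir_{i+1}r_ir_{i+1}=\delta_2^2f_if_{i+2},\qquad t_i^2=\delta_1\delta_2t_i,\qquad
t_if_i=\delta_2t_i,\qquad t_ie_{ip}t_i=\delta_2t_i.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For a word $w$, the $\star$-product of the images of its letters is $\omega(w)\ol w$ for some unit $\omega(w)$. Counting middle components shows that the stated changes turn each relation $u=v$ into one equivalent to $\omega(u)^{-1}u=\omega(v)^{-1}v$. So the algebra $A$ defined by these relations maps to the diagram algebra, with $\omega(w)^{-1}w\mapsto\ol w$.

By associativity, the ratio $\omega(xuy)/\omega(u)$ depends only on $x$, $y$ and $\ol u$. Hence the element $\omega(w)^{-1}w$ of $A$ is unchanged when a monoid relation is applied to $w$. By Theorem \ref{thm:RP} or \ref{thm:RJ}, it depends only on $\ol w$. These elements span $A$ and map bijectively to a basis of the diagram algebra, so the map is an isomorphism.
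\end{proof}

Our last result shows that a quadratic number of generators cannot be avoided in Theorem \ref{thm:RJ}.

\begin{prop}\label{prop:rank}
The least size of a monoid generating set for $\RJ_n$ is $\binom{n+1}2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:hooks}, the $n-1$ elements $\ol r_1,\ldots,\ol r_{n-2},\ol f_{n-1,1}$ generate all tied hooks, and $\ol t_i=\ol f_{i1}\ol t_1\ol f_{1i}$. Adding $\ol t_1$ and the $\ol e_{ij}$ therefore gives a generating set of size $n+\binom n2=\binom{n+1}2$.

Now let $G$ be any generating set. Since $\J_n\setminus\{1\}$ is an ideal of $\J_n$, every factorisation of $\ol e_{ij}$ takes place in the semilattice $\E_n$, where one of the factors must be $\ol e_{ij}$ itself. So $G$ contains all the $\ol e_{ij}$. By Lemma \ref{lem:bal}, it also contains an unbalanced element. It remains to show that for each $1\leq i<n$ it contains some $\ol f_{ij}$.

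Factorise $\ol f_i=(h_{ii},\epsilon_{i,i+1})$ over $G$. Let $(a,b)$ be the first factor with $a\neq1$, and let $(1,u)$ be the product of the earlier factors. Every upper arc of $a$ is an arc of $h_{ii}$, so $a=h_{ij}$ for some $j$. Then $\ker(u)\subseteq\ker(\epsilon_{i,i+1})\subseteq\ker(b)$, so $ub=b$, and hence $\epsilon_{i,i+1}\in b\P_n$. It follows that $\ker(b)=\ker(\epsilon_{i,i+1})$, and that no block of $b$ is contained in $\bn$. The first fact says that no two strings of $a$ that meet the upper row are tied. The second then forces the upper arc to be tied to the lower arc. Thus $(a,b)=\ol f_{ij}$.
\end{proof}

\end{document}
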